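# All Pipe Dreams Form a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chute moves are known to make the reduced pipe dreams of a fixed permutation into a lattice. We drop both the assumption of reducedness and the choice of a permutation. All $2^{\binom n2}$ pipe dreams of size $n$ form a join-semidistributive lattice in which every cover relation changes one tile. The Demazure product is a homomorphism from this lattice onto the weak order, and each chute move lattice is a quotient of one of its fibers. We also determine the join-irreducible elements and the canonical join complex of every chute move lattice, and we show that this lattice is trim exactly when the permutation avoids $12543$ and $21543$.

## 1. Introduction

The *staircase* of size $n$ consists of the boxes $(x,y)$ with $x,y\ge1$ and $x+y\le n+1$, in matrix coordinates. A *pipe dream* has an elbow tile in each box with $x+y=n+1$ and a cross or bump tile in every other box. We identify it with its set of crosses. The tiles form $n$ pipes that move north and east, and pipe $i$ is the one that starts at the west end of row $i$. A pipe dream $P$ is *reduced* if any two pipes cross at most once. In that case the labels along the north side spell a permutation $w(P)\in\mathfrak S_n$.

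Given an arbitrary pipe dream $D$, scan its boxes from southwest to northeast, and replace a cross by a bump whenever the two arriving pipes have already crossed. The replaced crosses are *redundant*, and the result is the *reduction* $\operatorname{red}(D)$. The permutation $w(D)=w(\operatorname{red}(D))$ is the *Demazure product* of $D$. Write $\mathcal K_n$ for the set of all pipe dreams and $\mathcal R_n$ for the set of reduced ones. Let $\mathrm{KPD}(w)\subseteq\mathcal K_n$ and $\mathrm{PD}(w)\subseteq\mathcal R_n$ be the fibers over $w$. These fibers index the terms of Grothendieck and Schubert polynomials, respectively [BB, FK, KM].

Suppose a reduced pipe dream contains a rectangle, with at least two rows and two columns, that is filled with crosses except for bumps in its northwest and southwest corners and a bump or elbow in its southeast corner. A *chute move* exchanges the northeast and southwest tiles. Rubey [Ru] conjectured that the order generated by chute moves on $\mathrm{PD}(w)$ is a lattice. Ceballos, Padrol, and Sarmiento [CPS] settled the cases that give $\nu$-Tamari lattices. The full conjecture was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung [ADMNT] and, independently, by Billey, McCausland, and Minnerath [BMM]. The first of these papers also proves semidistributivity, and the second raises questions about Grothendieck polynomials. A different lattice, on the acyclic pipe dreams of a permutation, appears in [BCCP].

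To pass between permutations, we let crosses come in through the north side. Suppose that in a reduced pipe dream the box $(x,y)$ is a bump whose two pipes never cross, $(x,y+1)$ is a bump or elbow, and all boxes above these two are crosses. An *entry move* turns $(x,y)$ into a cross. This swaps an ascending pair of adjacent entries of the permutation. A *move* is a chute move or an entry move.

To reach nonreduced pipe dreams, we split moves into single-tile steps. Let $\le$ be the relation on $\mathcal K_n$ generated by declaring $D<D'$ in the following two situations.

- **(E)** $D'$ is obtained from $D$ by erasing a redundant cross.
- **(C)** $D'$ is obtained from $D$ by creating one cross, and $\operatorname{red}(D')$ is obtained from $\operatorname{red}(D)$ by a move.

A chute move is a step (C) followed by a step (E). For example, writing $xy$ for $(x,y)$, the poset $\mathcal K_3$ is the union of the two chains
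$$\emptyset<\{12\}<\{12,21\}<\{21\}<\{11,21\}<\{11,12,21\},$$
$$\emptyset<\{11\}<\{11,12\}<\{11,12,21\}.$$

**Theorem 1.1.** *The relation $\le$ makes $\mathcal K_n$ a lattice. The induced order on $\mathcal R_n$ is generated by moves and is also a lattice. The maps*
$$\mathcal K_n\xrightarrow{\ \operatorname{red}\ }\mathcal R_n\xrightarrow{\ w\ }\mathfrak S_n$$
*are surjective lattice homomorphisms, where $\mathfrak S_n$ carries the weak order. In particular, every $\mathrm{KPD}(w)$ is a lattice. The chute move poset $\mathrm{PD}(w)$ is an interval of $\mathcal R_n$, and it is both an induced subposet and a lattice quotient of $\mathrm{KPD}(w)$.*

The proof does not assume Rubey's conjecture. As in [ADMNT, BMM], we compare pipe dreams through arrays of integers, and as in [BMM], we build joins from forced moves. Our arrays are a reparametrization of the Lehmer tableaux of [AF]. The main new ingredient is a description of these arrays by three conditions, two of which are shifted forms of the axioms for inversion sets. The passage from $\mathcal R_n$ to $\mathcal K_n$ is modeled on Day's doubling construction [Da].

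Half of semidistributivity survives in this generality, and the other half cannot be kept.

**Theorem 1.2.** *The lattices $\mathcal K_n$, $\mathcal R_n$, and $\mathrm{KPD}(w)$ are join-semidistributive. On the other hand, $\mathrm{KPD}(126453)$ has no meet-semidistributive lattice structure in which every cover changes one tile, erasing a redundant cross moves up, and $\operatorname{red}$ is a lattice homomorphism to the chute move lattice.*

The authors of [ADMNT] propose describing the join-irreducible elements and the canonical join complex of $\mathrm{PD}(w)$. For $\nu$-Tamari lattices, such a description is given in [Mü]. We obtain one for every $w$.

**Theorem 1.3.** *The join-irreducible elements of $\mathrm{PD}(w)$ are indexed by the set $\Gamma(w)$ of graded arcs defined in Section 7. The faces of the canonical join complex are the pairwise compatible subsets of $\Gamma(w)$. The lattice $\mathrm{PD}(w)$ is trim if and only if $w$ avoids $12543$ and $21543$.*

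Graded arcs are Reading's arcs [Re] with an additional integer. Their compatibility relation is patterned on the segments in McConville's Grid-Tamari orders [Mc].

### 1.1. Outline

- Section 2 recalls facts about lattices.
- Section 3 introduces crossing arrays.
- Section 4 constructs forced moves.
- Section 5 proves Theorem 1.1.
- Sections 6 and 7 prove Theorems 1.2 and 1.3.

## 2. Preliminaries

Let $[n]=\{1,\dots,n\}$. For a set $N$ of integers, $|N|_i^j$ denotes the number of $q\in N$ with $i<q\le j$.

An *inversion* of $w\in\mathfrak S_n$ is a pair $(i,j)$ such that $i<j$ and $j$ precedes $i$ in $w$. A set of pairs $i<j$ is the inversion set $\operatorname{Inv}(w)$ of a permutation if and only if both it and its complement are transitive. The *weak order* compares inversion sets by inclusion. It is a lattice, and its covers swap adjacent entries.

A lattice is *join-semidistributive* if $a\vee b=a\vee c$ implies $a\vee b=a\vee(b\wedge c)$. *Meet-semidistributivity* is the dual condition, and *semidistributivity* means both.

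**Proposition 2.1** ([FJN, Theorem 2.56], [Ba]). *A finite lattice is join-semidistributive if and only if, for every cover $a\lessdot b$, the set $\{z:z\le b,\ z\not\le a\}$ has a minimum. In that case, these minima, taken over the lower covers of $b$, form the canonical join representation of $b$.*

The canonical join representations are the faces of the *canonical join complex*. A finite semidistributive lattice is *trim* if and only if its number of join-irreducible elements equals the length of its longest chain [TW, Theorem 1.4].

## 3. Crossing Arrays

Throughout this section, $P$ is reduced. Hence the horizontal pipe in each cross is the smaller of the two.

### 3.1. Heights

For $x,y\ge0$ with $x+y\le n$, let $\langle x,y\rangle$ be the grid point $x$ units south and $y$ units east of the northwest corner of the staircase. A path of south and east steps from $\langle0,0\rangle$ to $z=\langle x,y\rangle$ meets $x+y$ distinct pipes. The set $S(z)$ of these pipes does not depend on the path. A pipe that visits a box northwest of $z$ belongs to $S(z)$, and a pipe that visits a box southeast of $z$ does not. Define
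$$H_m(z)=|S(z)\cap[m]|-x.$$
A step east across pipe $r$ raises $H_m$ by one if $r\le m$. A step north across pipe $r$ raises it by one if $r>m$. Other north or east steps leave it unchanged. Thus **$H_m$ weakly increases toward the northeast.**

For a box $v$, let $S(v)$ and $h_m(v)$ be the values of $S$ and $H_m$ at its southwest corner. Then
$$h_p(v)=h_r(v)+|S(v)|_r^p\qquad(r<p).$$

Number the maximal horizontal segments, or *runs*, of each pipe $0,1,2,\dots$. **If pipe $i$ enters $v=(x,y)$ from the west, it is on run $h_i(v)$.** Indeed, it has climbed $i-x$ rows. In each of them it either began a new run or crossed a smaller pipe, and the smaller pipes it has crossed are those not in $S(v)$.

An *array* assigns an element of $\mathbb Z_{\ge0}\cup\{\infty\}$ to each pair $i<j$ in $[n]$. Arrays are compared entrywise. The *crossing array* $a_P$ records in $a_P(i,j)$ the run on which pipe $i$ crosses pipe $j$, with $a_P(i,j)=\infty$ if they do not cross.

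**Lemma 3.1.** *Let $p<q$, and let $z$ be a grid point. If $p\in S(z)$ and $q\notin S(z)$, then $a_P(p,q)\ge H_p(z)$. If $q\in S(z)$ and $p\notin S(z)$, then $a_P(p,q)\le H_p(z)$.*

*Proof.* A box $c$ where the pipes cross is neither northwest nor southeast of $z$. Extend a path from $\langle0,0\rangle$ through $z$ until it meets all pipes. It meets $q$ before $p$ exactly when they cross on its southwest side. So in the second case $c$ exists and is southwest of $z$. In the first case $c$, if it exists, is northeast of $z$. The function $H_p$ equals $a_P(p,q)$ at both the southwest and northeast corners of $c$, and its monotonicity finishes the proof. ∎

At a bump or elbow $v$, the *upper pipe* is the one arriving from the west. At a bump, the *lower pipe* is the one arriving from the south. A bump is an *ascent* if its upper pipe is smaller than its lower pipe, and a *descent* otherwise. We call $r$ *low at $v$* if $r\notin S(v)$ or $r$ is the upper pipe. Note that $S(v)=[n]$ if $v$ is an elbow.

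**Lemma 3.2.** *Let $v=(x,y)$ be a bump or elbow with upper pipe $i$, and let $p<q$.*

- (a) *If $p\in S(v)$ and $q\notin S(v)$, then $a_P(p,q)>h_p(v)$.*
- (b) *If $p$ is low at $v$ and $q\in S(v)$, then $a_P(p,q)\le h_p(v)$.*
- (c) *If $p\notin S(v)$ and $q$ is the lower pipe, then $a_P(p,q)\le h_p(v)$.*
- (d) *Suppose $0\le\rho<x$ and the boxes $(\rho+1,y),\dots,(x-1,y)$ are crosses. Let $z=\langle\rho,y-1\rangle$. Then $S(z)$ and $S(v)$ have the same elements greater than $i$, and $H_m(z)=h_m(v)$ for all $m\ge i$.*

*Proof.* For (a), apply Lemma 3.1 at the northeast corner of $v$, where $S$ equals $S(v)$ and $H_p=h_p(v)+1$. For (b), use the northwest corner if $p=i$ and the southwest corner otherwise. For (c), use the southeast corner. For (d), the walk north from $\langle x,y-1\rangle$ to $z$ meets only pipe $i$ and smaller pipes. ∎

### 3.2. Admissible arrays

For an array $\alpha$, put $N_\alpha(i,\ell)=\{q>i:\alpha(i,q)\le\ell\}$. We call $\alpha$ *admissible* if the following hold for all $i<j<k$ and all integers $\ell\ge0$, where $N=N_\alpha(i,\ell)$:

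- **(A1)** if $j\in N$ and $k\notin N$, then $\alpha(j,k)>\ell+|N|_i^j$;
- **(A2)** if $j\notin N$ and $k\in N$, then $\alpha(j,k)\le\ell+|N|_i^j$;

and if in addition

- **(A3)** every finite entry satisfies $\alpha(i,j)\le\#\{r<i:\alpha(r,j)=\infty\}$.

Taking $\ell$ large shows that the finite entries of an admissible array $\alpha$ occupy the inversion set of a permutation $w_\alpha$.

**Lemma 3.3.** *The array $a_P$ is admissible, and it determines $P$.*

*Proof.* Suppose pipe $i$ has a run numbered $\ell$, ending at the box $v$. Lemma 3.2(a),(b) shows that $N=\{q\in S(v):q>i\}$, so $\ell+|N|_i^j=h_j(v)$. The same two statements then give (A1) and (A2). If $\ell$ exceeds the number of the last run, then $N$ is the same set as for the last run. So (A2) persists, and (A1) follows from the transitivity of $\operatorname{Inv}(w(P))$. For (A3), apply Lemma 3.1 at $\langle0,y\rangle$, where $y$ is the column in which pipe $j$ exits.

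We can rebuild $P$ from southwest to northeast. By Lemma 3.2(a), a box entered by pipe $i$ from the west and pipe $j$ from the south is a cross exactly when $i<j$ and $a_P(i,j)$ is the current run of $i$. ∎

The *pivot* of a move is the box that becomes a cross. It is an ascent.

**Lemma 3.4.** *Let $P\to P_1$ be a move whose pivot $v$ has pipes $i<j$, and put $\ell=h_i(v)$. For a chute move, let $Y$ be the set of pipes running vertically through the interior columns of the rectangle. For an entry move, let $Y=\emptyset$.*

- (a) *The array $a_{P_1}$ is obtained from $a_P$ by lowering the entries $(i,q)$ with $q\in\{j\}\cup Y$ to $\ell$. Their old value is $\ell+1$ for a chute move and $\infty$ for an entry move.*
- (b) *Each $q\in Y$ satisfies $q>j$ and $a_P(j,q)=h_j(v)+1$.*
- (c) *Each set $S(z)$ either is unchanged or has $i$ replaced by $j$. Every bump $u\ne v$ of $P$ remains a bump and keeps its set $S(u)$.*

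*Proof.* Only pipes $i$ and $j$ are rerouted. In a chute move they trade routes around the rectangle, and each leaves it at the same place and after the same number of turns as before. Pipe $i$ crosses $j$ and $Y$ one run earlier. Pipe $j$ crosses $Y$ on the run that follows its first turn in the rectangle, which is run $h_j(v)+1$ both before and after the move. In an entry move the pipes trade their final vertical segments, which cross only smaller pipes.

In both cases $S(z)$ changes only at the grid points between the two routes. Any box having such a point as its southwest corner is a cross of $P$. ∎

## 4. Constructing Forced Moves

This section proves the following statement.

**Proposition 4.1.** *Let $P\in\mathrm{PD}(w)$, and let $\alpha$ be an admissible array with $\alpha\not\ge a_P$. There is a move $P\to P_1$ such that $\beta\le a_{P_1}$ for every admissible array $\beta$ with $\beta\le\alpha$ and $\beta\le a_P$. If $w_\alpha\le w$, then the move is a chute move, and it suffices that $\beta$ satisfy (A1) instead of being admissible.*

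Let $\mathcal B$ be the set of arrays $\beta$ for which the conclusion is asserted. If $w_\alpha\le w$, put $w^+=w$. Otherwise choose $w^+$ with $w\lessdot w^+\le w\vee w_\alpha$.

Say that a pair $(r,k)$ is *due* at a bump $v$ of $P$ if
$$(r,k)\in\operatorname{Inv}(w^+)\quad\text{and}\quad\beta(r,k)\le h_r(v)\ \text{ for all }\beta\in\mathcal B.$$
The pairs in Lemma 3.2(b),(c) are due. An ascent is *ripe* if the pair formed by its two pipes is due at it.

**Lemma 4.2.** *Let $r<p<k$. Suppose $r$ is low at the bump $v$ and $(r,p)$ is due at $v$. If $(p,k)$ is due at $v$, then so is $(r,k)$. The same conclusion holds if $p\notin S(v)$ and $a_P(p,k)\le h_p(v)+1$.*

*Proof.* By transitivity, $(r,k)\in\operatorname{Inv}(w^+)$. Since $r$ is low, $h_r(v)\ge0$. Let $\beta\in\mathcal B$ and $N=N_\beta(r,h_r(v))$. This set contains $p$. By Lemma 3.2(b), it also contains every element of $S(v)$ greater than $r$. Hence $h_r(v)+|N|_r^p\ge h_p(v)$, and the inequality is strict if $p\notin S(v)$. Under either hypothesis, $k\notin N$ would contradict (A1). ∎

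A *lead* is a triple $(v,p,k)$ with the following properties:

- $v$ is a bump whose upper pipe is at most $p$;
- $p<k$, $p\in S(v)$, and $k\notin S(v)$;
- $(r,k)$ is due at $v$ for $r=p$ and for every $r\notin S(v)$ with $p<r<k$.

**Lemma 4.3.** *If $(v,p,k)$ is a lead, then the column of $v$ contains a ripe bump.*

*Proof.* For each low $r<p$, the pair $(r,p)$ is due at $v$. By Lemma 4.2, $(r,k)$ is therefore due at $v$ for every low $r<k$. Let $i$ and $j$ be the upper and lower pipes of $v$. If $j=k$, then $v$ is ripe. If $j>k$, then $(k,j)$ is due by Lemma 3.2(c), so $v$ is ripe by Lemma 4.2.

Suppose $j<k$. Follow pipe $j$ backward from $v$ to the box $v'$ where it turned north. By Lemma 3.2(d), $S(v')$ and $S(v)$ have the same elements greater than $j$, and $h_m(v')=h_m(v)$ for $m\ge j$. Thus $k\notin S(v')$, so $v'$ is a bump and $(v',j,k)$ is a lead. It lies lower in the same column, and we conclude by induction. ∎

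**Lemma 4.4.** *There is a lead.*

*Proof.* **Case 1: $w_\alpha\le w$.** Choose $(i,k)$ with $\ell:=\alpha(i,k)<a_P(i,k)$ and with $k-i$ minimal. Since $a_P(i,k)$ is finite, pipe $i$ has a run numbered $\ell$. This run ends at a box $v$ with $k\notin S(v)$, so $v$ is a bump, and $(i,k)$ is due at $v$.

Let $N=N_\alpha(i,\ell)$. By minimality, every element of $N$ smaller than $k$ lies in $S(v)$. So if $i<r<k$ and $r\notin S(v)$, then (A2) gives
$$\alpha(r,k)\le\ell+|N|_i^r\le h_r(v).$$
Hence $(v,i,k)$ is a lead.

**Case 2: $w_\alpha\not\le w$.** Say $w^+$ is obtained by swapping the entries $i<k$ in positions $y$ and $y+1$ of $w$. Let $v$ be the last turn of pipe $i$, and let $W$ be the set of the first $y-1$ entries of $w$. By Lemma 3.2(d), $S(v)$ and $W$ have the same elements greater than $i$, and $h_r(v)=|W\cap[r]|$ for $r\ge i$. In particular, $k\notin S(v)$.

Suppose $r=i$, or $i<r<k$ and $r\notin S(v)$. Then $(r,k)\in\operatorname{Inv}(w^+)$. Every $\beta\in\mathcal B$ has $w_\beta\ge w\vee w_\alpha\ge w^+$, so (A3) gives
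$$\beta(r,k)\le\#\{s<r:s\text{ precedes }k\text{ in }w^+\}\le h_r(v).$$
Hence $(v,i,k)$ is a lead. ∎

*Proof of Proposition 4.1.* Ripe bumps exist by Lemmas 4.3 and 4.4. Choose one, $v=(x,y)$, with $y$ maximal, and let $i<j$ be its pipes. Let $(x,y')$ be the next turn of pipe $j$. Let $(x',y)$ be the next turn of pipe $i$, with $x'=0$ if the pipe exits without turning.

We claim that every box $(\rho,c)$ with $\max(x',1)\le\rho<x$ and $y<c\le y'$ is a cross. None of these boxes is an elbow. If some are bumps, take the lowest row $\rho$ containing one, and let $u$ be the leftmost one in that row.

Pipe $i$ visits $(\rho,y)$ and pipe $j$ visits $(\rho+1,y')$. Hence $i\in S(u)$ and $j\notin S(u)$. The upper pipe of $u$ comes straight from $(\rho,y)$, so it is $i$ or a smaller pipe. By Lemma 3.2(d), every element of $S(v)$ greater than $i$ lies in $S(u)$. So if $i<r<j$ and $r\notin S(u)$, then $r\notin S(v)$, and $(r,j)$ is due at $v$ by Lemma 3.2(c). Since $u$ is northeast of $v$, every pair that is due at $v$ is due at $u$. Therefore $(u,i,j)$ is a lead. Lemma 4.3 now contradicts the maximality of $y$, proving the claim.

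If $x'\ge1$, the claim says that $v$ is the pivot of a chute move. If $x'=0$, then pipes $i$ and $j$ exit in columns $y$ and $y'$ without crossing. So $(i,j)\in\operatorname{Inv}(w^+)\setminus\operatorname{Inv}(w)$. This forces $w^+\ne w$ and $y'=y+1$, and $v$ is the pivot of an entry move.

Let $P_1$ be the result. The pair $(i,j)$ is due at $v$. By Lemmas 3.4(b) and 4.2, so is $(i,q)$ for every $q\in Y$. Lemma 3.4(a) now gives $\beta\le a_{P_1}$ for all $\beta\in\mathcal B$. ∎

## 5. The Lattice Property

### 5.1. Reduced pipe dreams

For now, order $\mathcal R_n$ by sequences of moves. Proposition 5.4 will show that this is the order induced from $\mathcal K_n$.

**Theorem 5.1.** *The map $P\mapsto a_P$ is a bijection from $\mathcal R_n$ to the set of admissible arrays, and*
$$P\le P'\iff a_P\ge a_{P'}.$$
*The poset $\mathcal R_n$ is a lattice, and $w\colon\mathcal R_n\to\mathfrak S_n$ is a surjective lattice homomorphism.*

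*Proof.* The map is injective by Lemma 3.3, and moves strictly decrease arrays by Lemma 3.4.

Suppose $\alpha$ is admissible and $\alpha\le a_P$. Repeated use of Proposition 4.1, with $\beta=\alpha$, leads by moves from $P$ to a pipe dream whose array is $\alpha$. This proves the order criterion. Taking $P=\emptyset$ proves surjectivity and shows that $\emptyset$ is the minimum.

Now let $P,P'\in\mathcal R_n$ be arbitrary. Starting from $P$, apply Proposition 4.1 with $\alpha=a_{P'}$ until reaching some $Q\ge P'$. Every common upper bound of $P$ and $P'$ remains above the current pipe dream at each step. Thus $Q=P\vee P'$, and $\mathcal R_n$ is a lattice.

For $u\in\mathfrak S_n$, define two arrays that equal $\infty$ outside $\operatorname{Inv}(u)$. The first equals $0$ on $\operatorname{Inv}(u)$, and it is admissible because $\operatorname{Inv}(u)$ and its complement are transitive. The second is given on $\operatorname{Inv}(u)$ by
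$$\tau_u(i,j)=\#\{r<i:r\text{ precedes }j\text{ in }u\}.$$
It satisfies (A3) with equality. The set $N=N_{\tau_u}(i,\ell)$ consists of the entries greater than $i$ in the longest prefix of $u$ that omits $i$ and has at most $\ell$ entries smaller than $i$. In the situation of (A1), $j$ precedes $k$, so $\tau_u(j,k)=\infty$. In the situation of (A2), $k$ lies in the prefix and $j$ does not, and the prefix has at most $\ell+|N|_i^j$ entries smaller than $j$. So $\tau_u$ is admissible too.

Let $1_u$ and $0_u$ be the pipe dreams with these two arrays, respectively. The order criterion and (A3) give
$$w(P)\le u\iff P\le1_u,\qquad\qquad u\le w(P)\iff0_u\le P.$$
The first equivalence shows that $w$ preserves joins, and the second shows that it preserves meets. ∎

Entry moves strictly increase the permutation. Hence the interval $\mathrm{PD}(w)=[0_w,1_w]$ carries exactly the chute move order.

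**Remark 5.2.** Consider the crossing of $i<j$, in a box $c$ of row $x$. There are $a_P(i,j)+x-1$ pipes smaller than $i$ in $S(c)$. Of these, $\tau_w(i,j)$ never cross $j$, and the others cross it in a higher row. It follows that the Lehmer tableau of $P$ in [AF, ADMNT] is $\tau_w-a_P$, restricted to $\operatorname{Inv}(w)$. Thus (A1)–(A3) characterize Lehmer tableaux. The analogous characterization problem for the tableaux of [BMM] is posed in that paper.

### 5.2. Arbitrary pipe dreams

Let $\operatorname{Des}(P)$ be the set of descents of $P\in\mathcal R_n$. A cross is redundant exactly when the larger pipe arrives from the west. So the pipe dreams with reduction $P$ are the sets $P\cup M$ with $M\subseteq\operatorname{Des}(P)$. We write $(P,M)$ for $P\cup M$. This is the familiar encoding by marked reduced pipe dreams (see, for example, [BGGL]).

Two reduced pipe dreams *share* a box $v$ if it is a bump in both and has the same set $S(v)$ in both.

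**Lemma 5.3.** *Suppose $P\le Q\le P'$, and suppose $P$ and $P'$ share $v$. Then $Q$ shares $v$ with them. If $v\in\operatorname{Des}(P')$, then $v\in\operatorname{Des}(Q)$.*

*Proof.* Let $\sigma(z)$ be the sum of the elements of $S(z)$. By Lemma 3.4(c), $\sigma(z)$ weakly increases under moves, and it increases strictly whenever $S(z)$ changes. A box other than an elbow is a bump exactly when $S$ takes the same value at its southwest and northeast corners. The first assertion follows.

In terms of the corners of $v$, the upper pipe is $\sigma(\mathrm{SW})-\sigma(\mathrm{NW})$ and the lower pipe is $\sigma(\mathrm{SE})-\sigma(\mathrm{SW})$. In passing from $P'$ down to $Q$, the former weakly increases and the latter weakly decreases. ∎

**Proposition 5.4.** *We have $(P,M)\le(P',M')$ if and only if $P\le P'$ and every box of $M'$ that is shared by $P$ and $P'$ lies in $M$.*

*Proof.* The stated condition is antisymmetric, and it is transitive by Lemma 5.3. It holds for steps (E). In a step (C), the created cross is not redundant, since the reduction changes. Every box of $M'$ was therefore already a cross, and it lies in $M$ if it is a bump of $P$. So the condition is necessary.

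For sufficiency, we induct on the length of the longest chain from $P$ to $P'$. If $P=P'$, steps (E) suffice. Otherwise choose a move $P\to P_1\le P'$ with pivot $v$. Let $M_0\subseteq M$ be the set of boxes of $M'$ shared by $P$ and $P'$. Steps (E) lead from $(P,M)$ to $(P,M_0)$, and Lemma 5.3 gives $M_0\subseteq\operatorname{Des}(P_1)$.

For an entry move, put $M_1=M_0$. For a chute move, let $M_1$ consist of $M_0$ and the northeast corner of the rectangle, which is a descent of $P_1$. In either case,
$$P_1\cup M_1=P\cup M_0\cup\{v\},$$
so $(P,M_0)<(P_1,M_1)$ is a step (C).

By Lemma 3.4(c), every bump of $P_1$ other than that northeast corner is shared with $P$. Hence $(P_1,M_1)$ and $(P',M')$ satisfy the condition, and the induction hypothesis applies. ∎

*Proof of Theorem 1.1.* By Proposition 5.4, $\mathcal K_n$ is a poset with maximum $(\max\mathcal R_n,\emptyset)$, and it induces the move order on $\mathcal R_n$.

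Given $(P,M)$ and $(P',M')$, put $Q=P\wedge P'$ and
$$L=\{v\in M:Q\text{ and }P\text{ share }v\}\cup\{v\in M':Q\text{ and }P'\text{ share }v\}.$$
Lemma 5.3 shows that $L\subseteq\operatorname{Des}(Q)$, and $(Q,L)$ is a common lower bound. Let $(O,L')$ be any common lower bound, so that $O\le Q$. Suppose $O$ and $Q$ share a box $v\in L$. Then $v$ is either a box of $M$ shared by $O$ and $P$, or a box of $M'$ shared by $O$ and $P'$. In both cases $v\in L'$. Hence $(Q,L)$ is the meet, and $\mathcal K_n$ is a lattice.

This formula shows that $\operatorname{red}$ preserves meets. It preserves joins because it is order-preserving and $(P\vee P',\emptyset)$ is a common upper bound. The remaining assertions follow from Theorem 5.1, since the fibers of a homomorphism of finite lattices are intervals. ∎

## 6. Semidistributivity

### 6.1. Graded arcs

A *graded arc* is a tuple $\gamma=(i,j,A,\ell)$ with $1\le i<j\le n$, $A\subseteq\{i+1,\dots,j-1\}$, and $0\le\ell<i$. Put $B=\{i+1,\dots,j-1\}\setminus A$ and $\ell_\gamma(p)=\ell+|A|_i^p$. Define
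$$V(\gamma)=\{(p,q):p<q,\ p\in\{i\}\cup B,\ q\in A\cup\{j\}\},$$
$$U(\gamma)=\{(p,q):p<q,\ p\in\{i\}\cup A,\ q\in B\cup\{j\}\}.$$
The only pair in both sets is $(i,j)$.

Starting at $\langle i-1-\ell,\ell\rangle$, draw a path with steps indexed by $i,\dots,j$. Step $r$ goes south if $r\in\{i\}\cup B$ and east otherwise. Let $J_\gamma$ be the pipe dream whose crosses fill the Ferrers shape between this path and the northeast corner of its bounding rectangle.

Pipe $r$ enters this shape through step $r$, having met only bumps and elbows, and it passes straight through. Hence $J_\gamma$ is reduced, and
$$a_{J_\gamma}(p,q)=\begin{cases}\ell_\gamma(p)&\text{if }(p,q)\in V(\gamma),\\ \infty&\text{otherwise.}\end{cases}$$

Consider a move whose pivot $v$ has pipes $i<j$, and let $A=\{r\in S(v):i<r<j\}$. The *label* of the move is $(i,j,A,h_i(v))$ if it is a chute move, and $(i,j,A,i-1)$ if it is an entry move.

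**Lemma 6.1.** *If the move $P\to P_1$ has label $\gamma$, then $J_\gamma$ is the minimum of $\{X\in\mathcal R_n:X\le P_1,\ X\not\le P\}$.*

*Proof.* Let $X$ belong to this set, and use the notation of Lemma 3.4. For some $k\in\{j\}\cup Y$, we have $m:=a_X(i,k)<a_P(i,k)$. For a chute move, $m=h_i(v)$. Put $N=N_{a_X}(i,m)$. Since $a_X\ge a_{P_1}$, the set $N$ is disjoint from $B$. (For an entry move, $v$ is the last turn of pipe $i$, so that pipe never crosses the pipes in $B$.)

Suppose some $r\in A\cup\{j\}$ is not in $N$. Then $r<k$, and (A2) gives
$$a_P(r,k)\le a_X(r,k)\le m+|N|_i^r.$$
For an entry move this is impossible, because $r\in A$ precedes $k=j$ in $w(P)$ by Lemma 3.2(d). For a chute move, the right side is at most $h_r(v)$. This contradicts Lemma 3.2(a) if $r\in A$, and it contradicts Lemma 3.4(b) if $r=j$.

Thus $N\cap\{i+1,\dots,j\}=A\cup\{j\}$. By (A2),
$$a_X(p,q)\le m+|A|_i^p\qquad\text{for all }(p,q)\in V(\gamma).$$
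For a chute move, this says that $J_\gamma\le X$. For an entry move, it says that these entries are finite. Then (A3) bounds them by $i-1+|A|_i^p$, and again $J_\gamma\le X$.

Taking $X=P_1$ shows that $J_\gamma\le P_1$. The entry $(i,j)$ shows that $J_\gamma\not\le P$. ∎

**Lemma 6.2.** *If $v\in\operatorname{Des}(P)$, then there is a least reduced pipe dream that shares $v$ with $P$.*

*Proof.* Write $v=(x,y)$ and $S=S(v)$. Put $i=\min([n]\setminus S)$ and $j=\max S$. Then $x<i$, and $i<j$ because $v$ is a descent. Let $A=\{r\in S:i<r<j\}$ and $\gamma=(i,j,A,i-1-x)$.

Since $|S|=x+y-1$, the northeast corner of the shape of $J_\gamma$ is $\langle x,y-1\rangle$. The set attached to this point in $J_\gamma$ is $[i-1]\cup A\cup\{j\}=S$. So $J_\gamma$ shares $v$ with $P$. If $O$ also shares $v$ with $P$, then Lemma 3.2(b) gives $a_O(p,q)\le h_p(v)=\ell_\gamma(p)$ on $V(\gamma)$. Hence $J_\gamma\le O$. ∎

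### 6.2. Proof of Theorem 1.2

Every cover in $\mathcal R_n$ is a move, so $\mathcal R_n$ is join-semidistributive by Lemma 6.1 and Proposition 2.1.

Now let $D=(P,M)\lessdot D'=(P',M')$ in $\mathcal K_n$, and consider the elements $Z=(O,L)$ with $Z\le D'$.

Suppose the cover is a step (C), and let $\gamma$ be the label of $P\to P'$. By Lemma 3.4(c), every box of $M$ lies in $M'$ and is shared by $P$ and $P'$. Proposition 5.4 then shows that $Z\not\le D$ exactly when $O\not\le P$. By Lemmas 6.1 and 5.3, the least such $Z$ is $(J_\gamma,\operatorname{Des}(J_\gamma))$.

Suppose instead that the cover erases a redundant cross $v$. Then $Z\not\le D$ exactly when $O$ shares $v$ with $P$ and $v\notin L$. Let $J$ be the pipe dream given by Lemma 6.2. By Lemma 5.3, the least such $Z$ is $(J,\operatorname{Des}(J)\setminus\{v\})$.

Thus $\mathcal K_n$ is join-semidistributive, and so are its intervals $\mathrm{KPD}(w)$.

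For the negative statement, take
$$P=\{(1,3),(2,4),(3,1),(3,2),(4,2)\}\in\mathrm{PD}(126453).$$
Its descents are $u=(1,5)$ and $v=(2,3)$. It admits two commuting chute moves in $2\times2$ squares. One sends $d_1=(1,3)$ to $c_1=(2,2)$, and the other sends $d_2=(2,4)$ to $c_2=(3,3)$. Let $P_1$ and $P_2$ be their results, and let $P_{12}$ be the result of both.

Each of these moves lowers a single array entry by one. So $P\lessdot P_\delta\lessdot P_{12}$ for $\delta\in\{1,2\}$. The upper and lower pipes at $v$ in $P,P_1,P_2,P_{12}$ are $(6,3),(4,3),(6,5),(4,5)$, respectively. Thus $v$ is a descent of the first three and an ascent of $P_{12}$. The boxes $u$ and $d_\delta$ are also descents of $P_\delta$.

Let $\preceq$ be a lattice structure with the three properties in the theorem. Every cover inside a fiber of $\operatorname{red}$ erases a cross. A cover from the fiber of $P$ to that of $P_\delta$ must create $c_\delta$. A cover from the fiber of $P_\delta$ to that of $P_{12}$ must create $c_{3-\delta}$. Put
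$$E=(P,\emptyset),\qquad Z_\delta=(P_\delta,\{v,d_\delta\}),\qquad Z'_\delta=(P_\delta,\{u,v,d_\delta\}).$$
The meet of $E$ with $Z_\delta$ or $Z'_\delta$ has reduction $P$, and a saturated chain from it up to $Z_\delta$ or $Z'_\delta$ creates only $c_\delta$. Therefore
$$E\wedge Z'_\delta=(P,\{u,v\}),\qquad E\wedge Z_\delta\in\{(P,\{v\}),(P,\{u,v\})\}.$$
So in one of the pairs $\{Z_1,Z_2\}$, $\{Z_1,Z'_2\}$, $\{Z'_1,Z_2\}$, both members have the same meet with $E$, and this meet is not $E$. The join $X$ of that pair has reduction $P_{12}$ and lies above some $Z_\delta$. To refute meet-semidistributivity, it suffices to show that $E\preceq X$.

Since $E$ is the top of its fiber, a saturated chain from $E$ to $E\vee Z_\delta$ begins with the step to $E\cup\{c_\delta\}=(P_\delta,\{d_\delta\})$. A saturated chain from $Z_\delta$ to $X$ leaves the fiber of $P_\delta$ at a subset of $Z_\delta$. This subset omits $v$, because $v$ is an ascent of $P_{12}$. It therefore lies weakly above $(P_\delta,\{d_\delta\})$, and $E\preceq X$. ∎

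## 7. The Canonical Join Complex

Say that $X\in\mathcal R_n$ *avoids* $\gamma$ if $a_X(p,q)>\ell_\gamma(p)$ for all $(p,q)\in U(\gamma)$. The pipe dreams that avoid $\gamma$ form a lower set, which does not contain $J_\gamma$. If a chute move $P\to P_1$ has label $\gamma$, then $P$ avoids $\gamma$ by Lemma 3.2(a).

Let $\Gamma(w)$ be the set of graded arcs $\gamma$ such that $w(J_\gamma)\le w$ and $0_w$ avoids $\gamma$. Explicitly, $\gamma\in\Gamma(w)$ if and only if
$$V(\gamma)\subseteq\operatorname{Inv}(w)\quad\text{and}\quad\ell_\gamma(p)<\tau_w(p,q)\ \text{ for all }(p,q)\in U(\gamma)\cap\operatorname{Inv}(w).$$
Call distinct graded arcs $\gamma$ and $\delta$ *compatible* if $J_\gamma$ avoids $\delta$ and $J_\delta$ avoids $\gamma$. Explicitly, we require
$$\ell_\gamma(p)>\ell_\delta(p)\qquad\text{for all }(p,q)\in V(\gamma)\cap U(\delta),$$
together with the same condition with $\gamma$ and $\delta$ exchanged. This relation does not depend on $w$.

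**Lemma 7.1.** *If $X$ and $X'$ avoid $\gamma$ and $w(X')\le w(X)$, then $X\vee X'$ avoids $\gamma$.*

*Proof.* Let $\beta$ be the array that equals $\ell_\gamma(p)+1$ at each $(p,q)\in U(\gamma)$ and $0$ elsewhere. Avoiding $\gamma$ means having a crossing array that is at least $\beta$.

We check (A1) for $\beta$. Suppose $p<r<k$, and suppose $N=N_\beta(p,m)$ contains $r$ but not $k$. Then $(p,k)\in U(\gamma)$ and $m\le\ell_\gamma(p)$, and $N$ consists of the $q>p$ outside $B\cup\{j\}$. Hence $r\in A$, and
$$\beta(r,k)=\ell_\gamma(r)+1>m+|N|_p^r.$$

Now construct $X\vee X'$ from $X$ as in the proof of Theorem 5.1. The last sentence of Proposition 4.1 applies at every step, so the current array always remains at least $\beta$. ∎

For $P\in\mathrm{PD}(w)$, let $\Lambda(P)$ be the set of labels of the covers $P'\lessdot P$ in $\mathrm{PD}(w)$.

**Theorem 7.2.** *The map $\Lambda$ is a bijection from $\mathrm{PD}(w)$ to the set of pairwise compatible subsets of $\Gamma(w)$. The canonical join representation of $P$ in $\mathrm{PD}(w)$ is $\{0_w\vee J_\gamma:\gamma\in\Lambda(P)\}$. The join-irreducible elements of $\mathrm{PD}(w)$ are the elements $0_w\vee J_\gamma$ with $\gamma\in\Gamma(w)$, and these are distinct.*

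*Proof.* The formula for the canonical join representation follows from Lemma 6.1 and Proposition 2.1. It implies that $\Lambda$ is injective.

Suppose $P'\lessdot P$ has label $\gamma$. Then $J_\gamma\le P$, and $0_w\le P'$ avoids $\gamma$. So $\gamma\in\Gamma(w)$. If a different lower cover of $P$ has label $\delta$, then $J_\delta\le P'$ by Lemma 6.1, so $J_\delta$ avoids $\gamma$. Hence distinct lower covers have distinct, compatible labels.

Conversely, let $F\subseteq\Gamma(w)$ be pairwise compatible, and put
$$P=0_w\vee\bigvee_{\gamma\in F}J_\gamma.$$
This lies in $\mathrm{PD}(w)$ because $w$ is a homomorphism. Fix $\gamma=(i,j,A,\ell)\in F$. Let $Q$ be the join of all $X\le P$ that avoid $\gamma$. These include $0_w$ and every $J_\delta$ with $\delta\in F\setminus\{\gamma\}$. Applying Lemma 7.1 repeatedly, starting from $0_w$, shows that $Q$ avoids $\gamma$. So $Q<P$.

Choose $P'$ with $Q\le P'\lessdot P$, and let $\gamma'$ be the label of this cover. Since $Q\vee J_\gamma=P$, we have $J_\gamma\not\le P'$. Hence $J_{\gamma'}\le J_\gamma$, and in particular $V(\gamma')\subseteq V(\gamma)$. Also $J_{\gamma'}\not\le Q$, so $J_{\gamma'}$ does not avoid $\gamma$. Because $U(\gamma)\cap V(\gamma)=\{(i,j)\}$, it follows that $a_{J_{\gamma'}}(i,j)=\ell$. Thus $\gamma'$ has endpoints $i,j$ and last entry $\ell$. The inclusion $V(\gamma')\subseteq V(\gamma)$ now forces $\gamma'=\gamma$. This proves $F\subseteq\Lambda(P)$.

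Finally, consider any lower cover of $P$ in $\mathrm{PD}(w)$, with label $\delta$. It fails to lie above some $J_\gamma$ with $\gamma\in F$, so $J_\delta\le J_\gamma$. Then $J_\gamma$ does not avoid $\delta$. As $\gamma,\delta\in\Lambda(P)$, they must be equal. Therefore $F=\Lambda(P)$. The join-irreducible elements correspond to the one-element sets $F$. ∎

*Proof of Theorem 1.3.* Only trimness remains. The lattice $\mathrm{PD}(w)$ is semidistributive [ADMNT, Theorem 1.2], so we compare $|\Gamma(w)|$ with the length of a longest chain.

Each chute move lowers the sum of the finite array entries. A chute move in a rectangle with two columns lowers it by exactly one. By [BB, Theorem 3.7], moves of this kind lead from every element of $\mathrm{PD}(w)$ to the left-justified pipe dream, which must therefore be $1_w$. Hence the longest chain has length
$$\sum_{(i,j)\in\operatorname{Inv}(w)}\tau_w(i,j).$$

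Fix an inversion $(i,j)$. Among the integers strictly between $i$ and $j$, let $A_0$ be the set of those that precede $j$ in $w$, and let $C$ be the set of those positioned between $j$ and $i$. If $\gamma=(i,j,A,\ell)$ satisfies $V(\gamma)\subseteq\operatorname{Inv}(w)$, then $A_0\subseteq A\subseteq A_0\cup C$. In this situation, no pair $(p,q)\in U(\gamma)$ with $p\in A_0$ is an inversion. Moreover, $\tau_w(p,q)\ge\tau_w(p,j)$ for every inversion $(p,q)\in U(\gamma)$, since $q$ does not precede $j$.

For $A=A_0$, the inclusion $V(\gamma)\subseteq\operatorname{Inv}(w)$ holds, and $\gamma\in\Gamma(w)$ exactly when $\ell<\tau_w(i,j)$. The number of such arcs, over all inversions, equals the length of the longest chain. So $\mathrm{PD}(w)$ is trim if and only if $\Gamma(w)$ contains no arc with $A\ne A_0$.

For $r\in C$, we have
$$\tau_w(r,j)=\tau_w(i,j)+|A_0|_i^r.$$
If $\gamma\in\Gamma(w)$ and $r\in A\cap C$, then
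$$|A_0|_i^r+1\le\ell_\gamma(r)<\tau_w(r,j),$$
which forces $\tau_w(i,j)\ge2$. Conversely, suppose $C\ne\emptyset$ and $\tau_w(i,j)\ge2$. Let $r=\min C$ and $\gamma=(i,j,A_0\cup\{r\},0)$. Every $p\in B$ smaller than $r$ follows $i$ in $w$, so $V(\gamma)\subseteq\operatorname{Inv}(w)$. Also $\ell_\gamma(i)=0<\tau_w(i,j)$ and $\ell_\gamma(r)=|A_0|_i^r+1<\tau_w(r,j)$. Thus $\gamma\in\Gamma(w)$.

We conclude that $\mathrm{PD}(w)$ fails to be trim exactly when $w$ has a decreasing subsequence $j,r,i$ preceded by two entries smaller than $i$. Such a configuration is an occurrence of $12543$ or $21543$. ∎
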